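\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oA}{\overline{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\title{Non-proper models and the Nash map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ishii's theorem that the Nash map of an affine
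pretoric variety is bijective. It uses no subdivision of a fan and no
orbit of the arc space. Nor does it use the finite morphism onto a toric
variety required in the definition of a pretoric variety, so the theorem
holds for a larger class. We also correct the characterization of
divisorial arcs given in the same preprint, and prove the corrected
statement.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Nash \cite{nash} attached an essential divisor to each maximal family of
arcs through the singular locus of a variety, and asked whether every
essential divisor arises in this way. Ishii and Koll\'ar \cite{i-k} showed
that the answer is no in general and yes for a normal toric variety.
Ishii \cite[Theorem 5.11]{i2} extended the positive answer to affine
pretoric varieties, which include the non-normal toric ones.

Here we give a simpler proof of Ishii's theorem. We show that the Nash map
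of an affine variety \(X\) is bijective whenever its normalization
\(\nu:\oX\to X\) is toric and \(\nu^{-1}(\Sing X)\) is invariant
(Theorem \ref{main}). These conditions are part of the definition of a
pretoric variety, and are strictly weaker than the whole of it
(Example \ref{larger}).

Like the earlier proofs, ours compares both sides of the Nash map with the
minimal elements of a set of lattice points. The long step has been to
show that a non-minimal point does not give an essential divisor. In
\cite[Lemma 3.15]{i-k}, which uses an idea of Bouvier and
Gonzalez-Sprinberg \cite{b-g}, a resolution avoiding the divisor is built
by several rounds of subdivision. Ishii \cite[Lemma 5.10]{i2} uses that
lemma inside a second construction, with two cases and four rounds of
subdivision. She then separates the families of arcs by the orbit theory
of \cite{i1} and by lifting arcs along a finite quotient. Petrov
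\cite{petrov} adapted the construction of \cite{i-k} to a normal toric
variety with an invariant closed subset, and Gonz\'alez P\'erez \cite{gp}
carried Ishii's method over to quasi-ordinary singularities.

Our simplification is that the resolution need not be built. An essential
divisor can be tested on a model which is not proper (Lemma \ref{open}),
so it is enough to attach \emph{one} cone, of dimension one or two, to the
fan of \(X\setminus\Sing X\). The same test shows both that an essential
divisor is toric and that it is minimal, and it makes no distinction
between the singularities of \(\oX\) and those created by \(\nu\). On the
side of arcs, one element of the conductor replaces the orbit theory and
the finite quotient. Besides the definition of the Nash map and the
dictionary between fans and toric varieties, we use only the general
theorems of Nagata and Hironaka. In particular the normal toric case is
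not assumed, and is proved again.

Several ingredients are borrowed. Placing a non-minimal point inside a
non-singular two-dimensional cone, after moving one summand to an edge, is
from \cite[Lemma 3.15]{i-k}; we find the cone by the classical argument of
the empty parallelogram. Our set of lattice points is the one used in
\cite{petrov}. Applying semicontinuity to a one-parameter subgroup is from
\cite[\S 3]{i-k}; in the form that a minimal valuation is a Nash
valuation, this step is explained by de Fernex \cite{df}. Multiplying high
powers by a conductor element is a familiar device of commutative algebra.

Section 2 recalls the Nash map and gives the test for essential divisors.
Section 3 proves the theorem. Section 4, which is independent of this
proof, treats the other theorem of \cite{i2}, a characterization of
divisorial arcs. One implication of it fails as stated in the preprint; we
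give a counterexample and a short proof of a corrected version.

All varieties are irreducible, reduced, separated and of finite type over
\(\bC\). References to \cite{i2} are to the preprint of October 2004, and
we make no claim about the wording of the journal version.

\section{Essential divisors on a non-proper model}

\begin{defn}
A \emph{resolution} of a variety \(X\) is a proper birational morphism
\(\varphi:Y\to X\), with \(Y\) non-singular, which is an isomorphism over
\(X\setminus\Sing X\). A \emph{divisor over} \(X\) is a prime divisor
\(E\) on a normal variety proper and birational over \(X\). We identify it
with its valuation \(\val_E\), and its \emph{center} on a birational
model, when there is one, is the closed subvariety on which \(\val_E\) is
centered. We call \(E\) \emph{essential} if its center on each resolution
\(\varphi:Y\to X\) is an irreducible component of
\(\varphi^{-1}(\Sing X)\).
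\end{defn}

\begin{say}\label{nashmap}
Let \(X_\infty\) be the space of arcs \(\alpha:\Spec K[[t]]\to X\). We
write \(0\) and \(\eta\) for the closed and generic points of
\(\Spec K[[t]]\), and \(\pi_X(\alpha)=\alpha(0)\). A \emph{Nash component}
is an irreducible component of \(\pi_X^{-1}(\Sing X)\) containing an arc
\(\alpha\) with \(\alpha(\eta)\notin\Sing X\).

We recall the construction of the Nash map (\cite{nash},
\cite[Theorem 2.15]{i-k}). Take a resolution \(\varphi:Y\to X\) for which
\(\varphi^{-1}(\Sing X)\) is a divisor. Each Nash component has the form
\[ C=\overline{\varphi_\infty(\pi_Y^{-1}(E))} \]
for a unique component \(E\) of this divisor, and \(E\) is essential. The
\emph{Nash map} is \(\cN(C)=E\). It is injective, since \(E\) determines
\(C\).

If \(X=\Spec A\), then
\begin{equation}\label{semi}
 \val_{\cN(C)}(f)\leq\ord_t\alpha^*(f)
 \qquad\text{for all }\alpha\in C,\ f\in A\setminus\{0\}.
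\end{equation}
Indeed, put \(d=\val_E(f)\). On \(Y\), the function \(f\) is divisible by
the \(d\)-th power of a local equation of \(E\), so it has order at least
\(d\) along every arc through \(E\). The vanishing of the first \(d\)
coefficients of \(\alpha^*(f)\) is a closed condition on \(\alpha\), so it
holds on \(C\).
\end{say}

\begin{lem}\label{open}
Let \(\psi:U\to X\) be a morphism from a non-singular variety, not
necessarily proper, such that
\(\psi^{-1}(X\setminus\Sing X)\to X\setminus\Sing X\) is an isomorphism.
If an essential divisor over \(X\) has a center on \(U\), then this center
is an irreducible component of \(\psi^{-1}(\Sing X)\).
\end{lem}

\begin{proof}
By Nagata's theorem (\cite{nagata}, \cite{conrad}), a morphism of
varieties is the composite of an open immersion into a variety and a
proper morphism. By Hironaka's theorem \cite{hironaka}, this variety has a
resolution, which does not change its non-singular locus. Thus \(\psi\)
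extends to a proper morphism \(\varphi:Y\to X\) from a non-singular
variety containing \(U\) as an open subset.

Put \(X^0=X\setminus\Sing X\). The dense open subset \(\psi^{-1}(X^0)\) of
\(\varphi^{-1}(X^0)\) is proper over \(X^0\), hence closed, hence equal to
\(\varphi^{-1}(X^0)\). So \(\varphi\) is a resolution of \(X\), and the
center on \(Y\) is an irreducible component of \(\varphi^{-1}(\Sing X)\).
Now intersect with \(U\).
\end{proof}

\section{The Nash problem for a variety with a toric normalization}

\begin{say}\label{notation}
For toric varieties we follow \cite{fulton}. Let \(N\) and \(M\) be dual
lattices. A strongly convex rational cone \(\tau\subset N_\bR\) defines
\(U_\tau=\Spec\bC[\tau^\vee\cap M]\), with closed orbit \(\orb\tau\). Its
relative interior is \(\tau^o\), and its one-dimensional faces are called
edges. A primitive vector \(p\in N\) defines a toric divisor \(D_p\), with
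\(\val_{D_p}(x^m)=\langle p,m\rangle\) for \(m\in M\).

In this section \(X=\Spec A\) is an affine variety with normalization
\(\nu:\oX\to X\), and we assume that
\begin{enumerate}
\item[(a)] \(\oX=U_\sigma=\Spec\oA\), where \(\oA=\bC[\sigma^\vee\cap M]\);
\item[(b)] \(B=\nu^{-1}(\Sing X)\) is invariant under the torus.
\end{enumerate}
The invariant open set \(\oX\setminus B\) is isomorphic to
\(X\setminus\Sing X\). Its fan \(\Delta\) therefore consists of
non-singular faces of \(\sigma\). Let \(|\Delta|\) be their union and put
\[ S=(\sigma\setminus|\Delta|)\cap N. \]
We order \(S\) by writing \(w\leq_\sigma v\) when \(v-w\in\sigma\). A face
which contains a sum of two elements of \(\sigma\) contains both, so
\begin{equation}\label{ideal}
 aw+u\notin|\Delta|\qquad\text{for all }w\in S,\ u\in\sigma,\ a\in\bR_{>0}.
\end{equation}
\end{say}

\begin{lem}\label{split}
Let \(v\in S\) be primitive and not minimal. Then \(v=p+q\), where \(p,q\)
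are part of a basis of \(N\), \(p\) lies in \(S\), and \(q\) lies in \(S\)
or on an edge of \(\sigma\).
\end{lem}

\begin{proof}
Write \(v=w+u\) with \(w\in S\) and \(0\neq u\in\sigma\cap N\). We may
assume that \(u\) lies in \(S\) or on an edge. Indeed, if \(u\notin S\),
then \(u\) lies in a non-singular face, so \(u-e\in\sigma\) for the
primitive generator \(e\) of some edge; by (\ref{ideal}) we may replace
\((w,u)\) by \((w+(u-e),e)\). Since \(v\) is primitive, \(w\) and \(u\)
are linearly independent.

Let \(P\) be the parallelogram \(\{aw+bu\mid 0\leq a,b\leq1\}\), and put
\(\ell(aw+bu)=a-b\). Choose a point \(p=aw+bu\) of \(P\cap N\) at which
\(\ell\) takes its least positive value; there is one, as \(\ell(w)=1\).
Put
\[ q=v-p=(1-a)w+(1-b)u. \]
Here \(a>0\) and \(b<1\). By (\ref{ideal}) we have \(p\in S\), and also
\(q\in S\) unless \(a=1\) and \(u\notin S\). In that case \(q\) lies on
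the edge through \(u\).

Let \(z\neq p,q\) be a lattice point of the parallelogram with vertices
\(0,p,v,q\). Then \(z\) and \(v-z\) lie in \(P\cap N\), and \(\ell\) takes
opposite values at them, of absolute value less than \(\ell(p)\). Hence
\(\ell(z)=0\), and \(z=0\) or \(z=v\) because \(v\) is primitive. So this
parallelogram has no lattice points other than its vertices. Therefore
\(p,q\) is a basis of \(N\cap(\bR w+\bR u)\), a direct summand of \(N\).
\end{proof}

\begin{lem}\label{essential}
Every essential divisor \(E\) over \(X\) is \(D_v\) for a minimal element
\(v\) of \(S\).
\end{lem}

\begin{proof}
Define \(v\in N\) by \(\langle v,m\rangle=\val_E(x^m)\). Then \(E\) has a
center on \(U_\tau\) if and only if \(v\in\tau\). If \(v\in\tau^o\), this
center lies in \(\orb\tau\), since \(\val_E\) is positive on the monomials
defining that orbit. As the center of \(E\) on \(\oX\) lies in \(B\), we
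have \(v\in S\).

\smallskip\noindent
{\bf Claim.} Let \(\tau\) be \(\bR_{\geq0}p\) or
\(\bR_{\geq0}p+\bR_{\geq0}q\), where the generators are part of a basis of
\(N\), \(p\) lies in \(S\), and \(q\) lies in \(S\) or on an edge of
\(\sigma\). If \(v\in\tau^o\), then \(E=D_p\), and so \(v=p\).
\smallskip

By (\ref{ideal}), a cone of \(\Delta\) meets \(\tau\) either in \(\{0\}\)
or in an edge \(\bR_{\geq0}q\) of \(\sigma\), hence in a common face. So
\(\Delta\) and the faces of \(\tau\) form a non-singular fan. Its toric
variety \(U\) maps to \(\oX\), and consists of \(\oX\setminus B\) together
with the orbits of the added cones. These orbits map into \(B\), because
the added cones are not contained in \(|\Delta|\). Thus Lemma \ref{open}
applies to \(\psi:U\to\oX\to X\). The center of \(E\) on \(U\) is
contained in
\[ \overline{\orb\tau}\subset D_p\subset\psi^{-1}(\Sing X), \]
and it is an irreducible component of the last set. So it equals \(D_p\),
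which proves the Claim.

The Claim for the ray through \(v\) shows that \(v\) is primitive and
\(E=D_v\). If \(v\) were not minimal, the Claim for the decomposition
\(v=p+q\) of Lemma \ref{split} would give \(q=0\), which is absurd.
\end{proof}

\begin{thm}\label{main}
Let \(X\) be an affine variety whose normalization \(\nu:\oX\to X\) is
toric, with \(\nu^{-1}(\Sing X)\) invariant. Then the Nash map of \(X\) is
bijective, and the essential divisors over \(X\) are the \(D_v\) with
\(v\) minimal in \(S\).
\end{thm}

\begin{proof}
By Lemma \ref{essential} and the injectivity of \(\cN\), it suffices to
show that \(D_v\) is in the image of \(\cN\) for each minimal \(v\in S\).
The homomorphism
\[ \lambda:\oA\to\bC[[t]],\qquad x^m\mapsto t^{\langle v,m\rangle}, \]
defines an arc of \(\oX\) which sends \(\eta\) into the torus and, since
\(v\in S\), sends \(0\) into \(B\). Its image \(\alpha\in X_\infty\)
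satisfies \(\alpha(0)\in\Sing X\) and \(\alpha(\eta)\notin\Sing X\), so it
belongs to a Nash component \(C\). By Lemma \ref{essential},
\(\cN(C)=D_w\) for some \(w\in S\).

The finite \(A\)-module \(\oA/A\) vanishes at the non-singular point
\(\alpha(\eta)\). Hence there is \(c\in A\) with \(c\oA\subset A\) and
\(\lambda(c)\neq0\). For \(m\in\sigma^\vee\cap M\) and \(k\geq1\),
inequality (\ref{semi}) for \(f=cx^{km}\in A\) reads
\[ \val_{D_w}(c)+k\langle w,m\rangle\leq
   \ord_t\lambda(c)+k\langle v,m\rangle. \]
Letting \(k\to\infty\) gives \(\langle w,m\rangle\leq\langle v,m\rangle\).
Thus \(w\leq_\sigma v\), and \(w=v\) by minimality.
\end{proof}

An affine variety \(X\) is \emph{pretoric} \cite[Definition 5.1]{i2} if it
satisfies (a) and (b) and, in addition, has a finite morphism
\(\rho:X\to Z\) to a toric variety, \'etale over the torus, such that
\(\rho\circ\nu\) is the quotient given by a finite extension of the
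lattice \(N\).

\begin{cor}[{Ishii \cite[Theorem 5.11, Corollary 5.12]{i2}}]
Affine pretoric varieties have a bijective Nash map. So do affine toric
varieties, normal or not.
\end{cor}

\begin{proof}
The former satisfy (a) and (b) by definition. For the latter, the
normalization is toric, \(\nu\) is equivariant and \(\Sing X\) is
invariant.
\end{proof}

\begin{exmp}\label{larger}
Theorem \ref{main} covers varieties which are not pretoric. Let
\(g=x(x-1)(x-2)\) and
\[ A=\bC+g\,\bC[x]+y^2\,\bC[x,y]. \]
This ring contains \(\bC[g,y^2]\), over which \(\bC[x,y]\) is finite, so
it is finitely generated and the normalization of \(X=\Spec A\) is
\(\bA^2\). The morphism \(\nu\) is an isomorphism off the line \(y=0\),
while on the line \(\partial f/\partial y=0\) for all \(f\in A\). So \(B\)
is this line, and (a) and (b) hold.

Suppose that \(X\) is pretoric for some toric structure on \(\bA^2\). The
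line is then an orbit closure, so some regular monomial restricts on it to
a non-zero constant multiple of \(x-c\), with \(c\in\bC\). A positive
power of this monomial comes from \(Z\), and so lies in \(A\). But an
element of \(A\) takes the same value at \((0,0)\), \((1,0)\) and
\((2,0)\). Hence \(|c|=|c-1|=|c-2|\), which is impossible.
\end{exmp}

\section{The leading coefficients of a divisorial arc}

\begin{say}
An arc \(\alpha:\Spec K[[t]]\to X\) on a variety of dimension \(n\) is
\emph{fat} if \(\alpha(\eta)\) is the generic point. It then gives a
valuation \(v_\alpha=\ord_t\circ\,\alpha^*\) of the function field, and is
\emph{divisorial} if \(v_\alpha\) is a positive multiple of \(\val_E\) for
a divisor \(E\) over \(X\). Let \(e=\alpha(0)\) have codimension
\(r\geq2\), maximal ideal \(\fm_{X,e}\) and residue field \(K'\subset K\).
Given \(0\neq x_r\in\fm_{X,e}\), we can write \(\alpha^*(x_r)={t'}^d\),
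where \(t'\) is a parameter of \(L[[t]]\) and \(L\) is an algebraic
extension of \(K\).

According to \cite[Theorem 3.6]{i2}, a fat arc \(\alpha\) is divisorial if
and only if there are \(x_1,\dots,x_r\in\fm_{X,e}\) and a choice of one
coefficient from each of the series
\(\alpha^*(x_1),\dots,\alpha^*(x_{r-1})\) in \(t'\), such that the chosen
coefficients are algebraically independent over \(K'\). The next
proposition contains the ``only if'' part, and proves the ``if'' part for
leading coefficients. Example \ref{counter} shows that arbitrary
coefficients cannot be allowed.
\end{say}

\begin{prop}
A fat arc \(\alpha\) is divisorial if and only if there are non-zero
\(x_1,\dots,x_r\in\fm_{X,e}\) such that the leading coefficients of
\(\alpha^*(x_1),\dots,\alpha^*(x_{r-1})\), as series in \(t'\), are
algebraically independent over \(K'\).
\end{prop}

\begin{proof}
Let \(\kappa\) be the residue field of \(v_\alpha\). Taking constant terms
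gives \(K'\subset\kappa\subset K\). We use Zariski's criterion
\cite[VI, \S 14]{z-s}: the residue field of a non-trivial valuation with a
center on \(X\) has transcendence degree at most \(n-1\) over \(\bC\),
with equality exactly when its ring is that of a divisor over \(X\). Since
\(\trdeg_\bC K'=n-r\), the arc is divisorial if and only if
\(\trdeg_{K'}\kappa\geq r-1\).

If \(\alpha^*(x_i)\) has leading term \(a_i{t'}^{k_i}\), then
\(x_i^d/x_r^{k_i}\) has residue \(a_i^d\). So \(a_i^d\in\kappa\), and the
condition is sufficient. Conversely, take rational functions
\(f_1,\dots,f_{r-1}\) of value \(0\) whose residues are algebraically
independent over \(K'\). Clear denominators by a non-zero
\(x_r\in\fm_{X,e}\), so that every \(x_i=f_ix_r\) lies in \(\fm_{X,e}\).
The leading coefficient of \(\alpha^*(x_i)={t'}^d\alpha^*(f_i)\) is the
residue of \(f_i\).
\end{proof}

\begin{exmp}\label{counter}
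Let \(K=\bC(a,b)\), with \(a,b\) indeterminates, and define an arc
\(\alpha\) of \(\bA^3\) by
\[ x_1\mapsto at+bt^2,\qquad x_2\mapsto\exp(at+bt^2)-1,\qquad
   x_3\mapsto t. \]
Here \(r=3\), \(K'=\bC\) and \(t'=t\). The coefficient \(a\) of \(t\) in
\(\alpha^*(x_1)\) and the coefficient \(b+a^2/2\) of \(t^2\) in
\(\alpha^*(x_2)\) are algebraically independent over \(\bC\).

On the other hand \(\alpha^*=\theta\circ\beta^*\), where
\[ \beta^*:\bC[x_1,x_2,x_3]\to\bC(s)[[t]],\qquad
   (x_1,x_2,x_3)\mapsto(st,\ \exp(st)-1,\ t), \]
and \(\theta:\bC(s)[[t]]\to K[[t]]\) substitutes \(a+bt\) for \(s\). The
map \(\beta^*\) is injective, since \(\exp(st)\) is transcendental over
\(\bC(s,t)\). The map \(\theta\) preserves orders, since it turns a
leading coefficient \(h(s)\) into \(h(a)\). Hence \(\alpha\) is fat and
\(v_\alpha=v_\beta\). The residue field of this valuation embeds in
\(\bC(s)\), so its transcendence degree is less than \(2\), and \(\alpha\)
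is not divisorial.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{b-g} C. Bouvier and G. Gonzalez-Sprinberg,
\emph{Syst\`eme g\'en\'erateur minimal, diviseurs essentiels et
G-d\'esingularisations de vari\'et\'es toriques},
T\^ohoku Math. J. {\bf 47} (1995), 125--149.

\bibitem{conrad} B. Conrad,
\emph{Deligne's notes on Nagata compactifications},
J. Ramanujan Math. Soc. {\bf 22} (2007), 205--257.

\bibitem{df} T. de Fernex,
\emph{The space of arcs of an algebraic variety}, arXiv:1604.02728.

\bibitem{fulton} W. Fulton,
\emph{Introduction to Toric Varieties},
Ann. of Math. Studies {\bf 131}, Princeton University Press, 1993.

\bibitem{gp} P. D. Gonz\'alez P\'erez,
\emph{Bijectiveness of the Nash map for quasi-ordinary hypersurface
singularities}, arXiv:0705.0520.

\bibitem{hironaka} H. Hironaka,
\emph{Resolution of singularities of an algebraic variety over a field of
characteristic zero, I, II}, Ann. of Math. {\bf 79} (1964), 109--326.

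\bibitem{i1} S. Ishii,
\emph{The arc space of a toric variety},
J. Algebra {\bf 278} (2004), 666--683.

\bibitem{i2} S. Ishii,
\emph{Arcs, valuations and the Nash map}, arXiv:math/0410526;
published in J. reine angew. Math. {\bf 588} (2005), 71--92.

\bibitem{i-k} S. Ishii and J. Koll\'ar,
\emph{The Nash problem on arc families of singularities},
Duke Math. J. {\bf 120} (2003), 601--620.

\bibitem{nagata} M. Nagata,
\emph{A generalization of the imbedding problem of an abstract variety in
a complete variety}, J. Math. Kyoto Univ. {\bf 3} (1963), 89--102.

\bibitem{nash} J. F. Nash,
\emph{Arc structure of singularities},
Duke Math. J. {\bf 81} (1995), 31--38.

\bibitem{petrov} P. Petrov,
\emph{Nash problem for stable toric varieties}, arXiv:math/0604432.

\bibitem{z-s} O. Zariski and P. Samuel,
\emph{Commutative Algebra}, Vol. II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
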